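# The Limits of Elastic Distances for Separating Amplitude and Phase in Spatiotemporal Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elastic functional data analysis separates the magnitude of events from their timing through a Hilbert space distance that is unchanged when two curves are warped together. A distance of the same kind for spatial warps would allow climate models to be assessed on the location of events as well. We prove that no such distance exists for a scalar field. For fields with $m$ variables warped in $k$ dimensions, a continuous, invariant Hilbert space distance can detect a warp if and only if $k\le m$. When $k>m$, every continuous invariant distance that detects a warp has an orbit whose completion contains all separable metric spaces, up to uniform homeomorphism. No locality or linearity is assumed. For Hölder continuous Hilbert space distances, the obstruction persists when invariance may fail by a small power of the size of the warp. For scalar fields on the sphere with a periodic calendar, adding a single time-dependent spatial motion to the spatially varying time warps already erases all timing information in the region that moves. Static area-preserving warps can be added. The resulting group cannot be enlarged, and its amplitude distance is the value of an optimal transport problem.

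## 1. Introduction

A simulated monsoon can be too weak, too late or in the wrong place. These errors have different causes, and a useful evaluation metric should distinguish them. For a single time series, the square root velocity function (SRVF) distinguishes the first two (Joshi et al., 2007; Srivastava et al., 2011). It maps curves into a Hilbert space on which time warps act by isometries. Alignment then becomes a distance minimization, and means and principal components can be computed from the aligned curves (Srivastava and Klassen, 2016).

Several extensions to larger domains have been proposed. Guo et al. (2020) treat spatially indexed curves. Garrett et al. (2023) compare precipitation fields by aligning kernel-smoothed time series at each location. Both warp time only. Garrett et al. name spatial alignment, as used by Levy et al. (2014), and a periodic calendar as limitations of their method, and they regard the first as a computational difficulty. Invariant Hilbert space distances do exist for surfaces (Kurtek et al., 2010; Jermyn et al., 2012) and for multichannel images (Xie et al., 2014). They rely on a Jacobian that vanishes identically when there are fewer variables than dimensions, as for a precipitation map or a greyscale image.

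Earlier rigidity results do not decide whether another construction could fill this gap. Sergeant-Perthuis et al. (2022) show that Lipschitz operators from $L^p$ to itself that commute with composition by diffeomorphisms act pointwise. Their hypotheses exclude the SRVF itself. Buhovsky and Ostrover (2011) show that continuous seminorms invariant under Hamiltonian diffeomorphisms are dominated by the supremum norm, but elastic distances are nonlinear in the data. Bauer et al. (2016) characterize invariant Riemannian metrics on densities, which transform differently from fields. Megrelishvili (2001) shows that the group of increasing homeomorphisms of an interval has no nontrivial continuous unitary representation. That result needs continuity in the uniform topology, which the SRVF action does not have.

In this article we settle the existence question for all continuous distances, including nonlocal, sliced and learned ones. The main result is a dichotomy. With fewer variables than warped dimensions, an invariant distance either cannot tell a field from its warps, or is too large to fit into any Hilbert space, reflexive Banach space or Hadamard space. We then identify a maximal group of space-time warps for which an elastic metric does exist, and compute its amplitude distance.

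Section 2 describes the fields and warps. Section 3 states the dichotomy and its consequences for timing. Section 4 gives the spatial alignment that remains possible, and Section 5 discusses the scope of the results. All proofs are in the appendices.

## 2. Fields and Warps

Let $\Omega=M\times N$, where $M$ and $N$ are compact connected Riemannian manifolds without boundary and $k=\dim M\ge1$. The factor $N$ may be a point. A *field* is an element of $\mathcal F=C^\infty(\Omega,\mathbb R^m)$, where $m\geq 1$.

Warps move points along $M$, in a way that may vary over $N$. For open $O\subset\Omega$, let $\mathcal G(O)$ be the group of endpoints of smooth isotopies that start at the identity, fix the $N$-coordinate, and are supported in a compact subset of $O$. We write $\mathcal G=\mathcal G(\Omega)$. A warp $\phi$ sends $f$ to $f\circ\phi$.

For climate fields, the spatial domain is $\mathcal S=\mathbb S^2$, with area normalized to one, and the calendar is $\mathcal T=\mathbb R/\mathbb Z$. The main cases are as follows.

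| Warps | $M$ | $N$ | $k$ |
|---|---|---|---|
| Spatially varying time warps, denoted $\mathcal G_{\mathcal T}$ | $\mathcal T$ | $\mathcal S$ | 1 |
| Warps of one map | $\mathcal S$ | a point | 2 |
| Seasonally varying spatial warps | $\mathcal S$ | $\mathcal T$ | 2 |
| Joint warps of space and time | $\mathcal S\times\mathcal T$ | a point | 3 |

Working with smooth objects strengthens the negative results, because a distance on a larger class of fields can be restricted to $\mathcal F$.

## 3. Methods

### 3.1 Review of elastic functional data analysis

The SRVF of a function $f$ on $\mathcal T$ is $q_f=\operatorname{sign}(\dot f)|\dot f|^{1/2}$. For an orientation-preserving diffeomorphism $\gamma$ of $\mathcal T$, we have $q_{f\circ\gamma}=(q_f\circ\gamma)\dot\gamma^{1/2}$. Hence $\|q_f-q_g\|_2$ is unchanged when both functions are warped by $\gamma$. The amplitude distance is
$$D_A(f,g)=\inf_\gamma\|q_f-q_{g\circ\gamma}\|_2, \tag{3.1}$$
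and timing biases are read from a minimizing warp.

Three properties make this construction useful. Invariance gives $D_A$ the triangle inequality. The Hilbert structure supports linear statistical methods. Finally, the objective in (3.1) depends on $\gamma$, so minimizing it carries information about phase.

### 3.2 Elastic distances for fields

Throughout, a *distance* is a pseudometric $d$ on $\mathcal F$ that is continuous in the $C^\infty$ topology. That is, $d(f_n,f)\to0$ whenever $f_n\to f$ uniformly together with all derivatives. It is a *metric* if $d(f,g)=0$ implies $f=g$.

**Definition 3.1.** A distance $d$ is

- *invariant* under a diffeomorphism $\phi$ if $d(f\circ\phi,g\circ\phi)=d(f,g)$ for all $f,g$;
- *Hilbertian* if $d(f,g)=\|Q(f)-Q(g)\|$ for some map $Q$ into a Hilbert space;
- *phase-blind* if $d(f,f\circ\phi)=0$ for all $f\in\mathcal F$ and $\phi\in\mathcal G$;
- *universal* on $E\subset\mathcal F$ if the metric completion of $(E,d)$ contains a uniformly homeomorphic copy of every separable metric space.

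A phase-blind distance cannot align fields, since $d(f,g\circ\phi)$ does not depend on $\phi$. An example for $m=1$ is $|\max f-\max g|$.

We call $d$ *non-universal* if it is not universal on $\mathcal F$. Hilbertian distances are non-universal (Enflo, 1969). So are distances that embed uniformly in a reflexive Banach space, because the sequence space $c_0$ does not (Kalton, 2007). The same holds for Hadamard spaces, that is, complete geodesic spaces of globally nonpositive curvature, because $\ell_3$ does not embed uniformly in them (Eskenazis et al., 2019).

### 3.3 Theoretical properties

**Theorem 3.1.** *Let $k>m$, and let $d$ be a $\mathcal G$-invariant distance. Then either $d$ is phase-blind, or there is a field $f$ such that $d$ is universal on the single orbit $\{f\circ\phi:\phi\in\mathcal G\}$.*

The proof is in Appendix A. A field is unchanged when points slide along its contours. We show that a short flow across the contours, however oscillatory, is a product of such slides and four shears close to the identity. Moving many separate bumps a short way therefore costs little, regardless of their number. Unless $d$ is phase-blind, moving any one of them a fixed way costs a fixed amount. This is the geometry of the supremum norm, which is itself an example of the second alternative.

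**Corollary 1.** *(a) A $\mathcal G$-invariant Hilbertian distance that is not phase-blind exists if and only if $k\le m$. (b) A $\mathcal G$-invariant Hilbertian metric on $\mathcal F$ exists if and only if $k=1$.*

The "if" parts come from the known constructions, and the new content is that their range cannot be extended. The theorem also applies to kernel methods and to likelihoods.

**Corollary 2.** *Let $k>m$.*

*(a) If $\mathcal K$ is a continuous positive definite kernel on $\mathcal F$ with $\mathcal K(f\circ\phi,g\circ\phi)=\mathcal K(f,g)$ for all $f,g$ and $\phi\in\mathcal G$, then $\mathcal K(f,g\circ\phi)=\mathcal K(f,g)$.*

*(b) Let $(P_f)_{f\in\mathcal F}$ be probability laws on a sample space on which $\mathcal G$ acts by measurable bijections. Suppose that $f\mapsto P_f$ is continuous in total variation and that $P_{f\circ\phi}$ is the image of $P_f$ under $\phi$. Then $P_{f\circ\phi}=P_f$, so the data contain no information about phase.*

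One might settle for approximate invariance, with an error that grows slowly with the size of the warp. Write $L(\phi)=\max(\|D\phi\|_\infty,\|D\phi^{-1}\|_\infty)$, and let $\exp X$ denote the time-one flow of a vector field $X$.

**Theorem 3.2.** *Let $k>m$, and let $d$ be a Hilbertian distance that is not phase-blind. Let $\alpha\in(0,1]$ and $\beta\ge0$. Suppose that $d(f,f\circ\exp tX)=O(|t|^\alpha)$ as $t\to0$, for each field $f$ and each smooth vector field $X$ along $M$. Suppose also that, for some constant $C$,*
$$d(f\circ\phi,g\circ\phi)\le C\,L(\phi)^\beta\,d(f,g)\qquad(f,g\in\mathcal F,\ \phi\in\mathcal G). \tag{3.2}$$
*Then $\beta\ge\alpha/11$.*

The ordinary $L^2$ distance satisfies these conditions with $\alpha=1$ and $\beta=k/2$. Its polynomial distortion is the defect that the SRVF removes for curves. For scalar maps, no Hilbertian distance with this regularity can reduce the distortion even to a logarithm and still detect phase.

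### 3.4 Timing bias and moving frames

One might instead keep the time warps $\mathcal G_{\mathcal T}$ and add only a small family of spatial motions, such as a seasonal shift of the rain belts. The next result shows that one such motion is already too many.

For a diffeomorphism $\Phi$ of $\mathcal S\times\mathcal T$, let $v(s,t)$ be the spatial component of the vector field $\Phi_*\partial_t$. Define the open set
$$U_\Phi=\{s\in\mathcal S: v(s,t)\ne0\text{ for some }t\}.$$
If $\Phi(s,t)=(\phi_t(s),t)$, then $v$ is the velocity of the moving frame $\phi_t$, and $U_\Phi$ is the region where it ever moves.

**Theorem 3.3.** *Let $d$ be a non-universal distance on scalar fields on $\mathcal S\times\mathcal T$, for example a Hilbertian one. Suppose that $d$ is invariant under $\mathcal G_{\mathcal T}$ and under one diffeomorphism $\Phi$. Then $d(f,f\circ\Gamma)=0$ for every field $f$ and every time warp*
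$$\Gamma(s,t)=(s,t+b(s,t)),\qquad \partial_tb>-1,$$
*whose smooth real-valued timing bias $b$ is supported in $U_\Phi\times\mathcal T$.*

For instance, let $\Phi$ rotate the sphere rigidly about its axis through an angle that varies over the year, by however little. Invariance under this one map makes every timing bias supported away from the poles undetectable.

## 4. Spatial Alignment for Climate Model Evaluation

Theorem 3.3 leaves room for spatial warps that do not depend on time. Let $\mathcal G_*$ be the group of diffeomorphisms
$$\Phi(s,t)=(\phi(s),\gamma_s(t)),\qquad \phi\text{ area-preserving}.$$
Let $\mathcal G_*^+$ be the subgroup in which $\phi$ and all $\gamma_s$ preserve orientation. For a scalar field, put $q_f=\operatorname{sign}(\partial_tf)|\partial_tf|^{1/2}$ and
$$d_*(f,g)^2=\|q_f-q_g\|_{L^2(\mathcal S\times\mathcal T)}^2+\int_{\mathcal S}\Big\{\max_tf(s,t)-\max_tg(s,t)\Big\}^2ds. \tag{4.1}$$
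The second term is a translation distance that needs no choice of a first day of the year. Let $\Pi$ be the set of probability measures on $\mathcal S\times\mathcal S$ whose two marginals equal area.

**Theorem 4.1.**

*(a) The distance $d_*$ is a Hilbertian metric invariant under $\mathcal G_*$. No strictly larger group of diffeomorphisms of $\mathcal S\times\mathcal T$ preserves any non-universal metric on scalar fields.*

*(b) For all scalar fields $f,g$ and every continuous displacement penalty $c:\mathcal S\times\mathcal S\to\mathbb R$,*
$$\inf_{\Phi\in\mathcal G_*^+}\Big\{\|q_f-q_{g\circ\Phi}\|_2^2+\int_{\mathcal S}c(s,\phi(s))\,ds\Big\}
=\min_{\pi\in\Pi}\int\Big\{D_A\big(f(s,\cdot),g(s',\cdot)\big)^2+c(s,s')\Big\}\,d\pi. \tag{4.2}$$

With $c=0$, the joint amplitude distance is the Wasserstein distance between the two spatial distributions of annual cycle shapes. The diagonal coupling gives the sliced amplitude distance of Garrett et al. (2023), with point slices and periodic time. On a grid of $n$ equal-area cells, the right side of (4.2) requires $n^2$ univariate alignments and one assignment problem, with no search over diffeomorphisms of the sphere. Part (b) follows the pattern of Brenier and Gangbo (2003) and Bauer et al. (2022), who relax optimization over diffeomorphisms to transport problems.

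## 5. Discussion

The obstacle to general spatial alignment within the elastic framework is structural. There are two constructive ways around it. One is to restrict spatial warps to be static and area-preserving, as in Theorem 4.1. The other is to align at least as many physical variables as warped dimensions, as in Corollary 1. Channels computed from a single variable, such as its derivatives or kernel averages, do not help, because the result is still a distance on that variable.

Our results have several limits. Fields transform by composition, so mass-conserving transport of a density is a different problem. Penalized registration methods that give up invariance are not excluded. The exponent $1/11$ is not claimed to be optimal. The group $\mathcal G_*$ is maximal, but we do not show that it is the only maximal choice. Finally, an optimal coupling in (4.2) need not come from a smooth warp.

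## Appendix A. Proof of Theorem 3.1

Lemmas 1 and 2 are factorizations of warps. Lemma 3 treats regular points of a field, Lemma 4 removes singular points, and Lemma 5 combines them into a local form of the theorem.

Let $W\subset\Omega$ be an open cube with coordinates $(u,z)$, where $u\in\mathbb R^k$. For $O\subset W$, the group $\mathcal G(O)$ refers to isotopies that fix $z$. For Theorem 3.1, $z$ is a coordinate on $N$, but the local arguments do not use this. Products of warps denote compositions.

Assume that $d$ is $\mathcal G(W)$-invariant. For a fixed field $f$, put $\ell(\phi)=d(f,f\circ\phi)$. Then
$$\ell(\phi\psi)\le\ell(\phi)+\ell(\psi),\qquad \ell(\phi^{-1})=\ell(\phi),\qquad d(f\circ\phi,f\circ\psi)=\ell(\phi\psi^{-1}). \tag{A.1}$$
Thus $K=\{\phi:\ell(\phi)=0\}$ is a group. Call a point *blind* if $\mathcal G(O)\subset K$ for some neighbourhood $O$ of it.

The first lemma is the classical fragmentation argument (Banyaga, 1997).

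**Lemma 1.** *(i) If an open set $O\subset\Omega$ is covered by open sets $O_i$, then $\mathcal G(O)$ is generated by the groups $\mathcal G(O\cap O_i)$. (ii) If $O$ lies in a chart $(u,z)$ and $v_1,\dots,v_k$ is a basis of $\mathbb R^k$, then $\mathcal G(O)$ is generated by those of its elements that move all points parallel to a single $v_i$.*

*Proof.* By subdividing an isotopy, we may assume that $\phi$ is as $C^1$-close to the identity as we wish, with support in a fixed compact subset of $O$. Write $\phi(p)=\operatorname{Exp}_p\zeta(p)$, using the Riemannian exponential along $M$, or the Euclidean one in a chart. Decompose $\zeta=\zeta_1+\dots+\zeta_r$, by a partition of unity in (i) and along the basis in (ii).

The maps $\phi_j=\operatorname{Exp}(\zeta_1+\dots+\zeta_j)$ are $C^1$-close to the identity, so they are diffeomorphisms. In (i), $\phi_{j-1}^{-1}\phi_j$ is supported in the support of $\zeta_j$. In (ii), $\phi_j\phi_{j-1}^{-1}$ moves points parallel to $v_j$. Replacing $\zeta_j$ by $\tau\zeta_j$, $0\le\tau\le1$, gives the required isotopies. ∎

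Let $B_r=(-r,r)^{\dim\Omega}$. When working near a point, we centre and rescale the coordinates so that the chart contains the closure of $B_{20}$. Fix $\chi\in C_c^\infty(B_{20})$ with $\chi=1$ on $B_{12}$.

For $k\ge2$, write the coordinates as $(x,y,w)$, where $y=u_k$, $x$ is one of $u_1,\dots,u_{k-1}$, and $w$ collects all the others. Call an element of $\mathcal G(B_{20})$ *vertical* if it changes only $y$. Define
$$H_\epsilon=\exp(-\epsilon\chi y\,\partial_x).$$
For $0<\epsilon\le1$, this is the shear $(x-\epsilon y,y,w)$ on $B_6$. Continuity of $d$ gives $\ell(H_\epsilon)\to0$ as $\epsilon\to0$.

**Lemma 2.** *Let $0<\epsilon\le1$, and let $\xi\in C_c^\infty(B_1)$ satisfy $|\xi|\le\epsilon$. There are vertical warps $V_1,V_2,\theta_1,\theta_2$ such that*
$$\exp(\xi\partial_x)=\psi_1\psi_2,\qquad \psi_i=V_i^{-1}H_\epsilon^{-1}\theta_iH_\epsilon V_i. \tag{A.2}$$

*Proof.* Fix smooth 10-periodic functions $\lambda$ and $\sigma$ with the following properties:

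- $\lambda=0$ on $[-1,1]$ and $\lambda=1$ on $[3,7]$;
- $\sigma(\tau)=\tau-5$ on $[1,9]$ and $|\sigma|\le5$.

Put
$$\psi_1=\exp\{\lambda(x/\epsilon)\xi\,\partial_x\},\qquad \psi_2=\psi_1^{-1}\exp(\xi\partial_x).$$
Both maps are supported in $B_1$, change only $x$, and are increasing in $x$. The map $\psi_1$ fixes all points with $x/\epsilon\in[-1,1]+10\mathbb Z$. A trajectory of $\xi\partial_x$ starting with $x/\epsilon\in[4,6]+10\mathbb Z$ moves at most $\epsilon$ in unit time, so it stays where $\lambda(x/\epsilon)=1$. Hence $\psi_2$ fixes all such points.

Let $V_1=\exp\{\chi\,\sigma(x/\epsilon)\partial_y\}$. On $B_1$ it adds $\sigma(x/\epsilon)$ to $y$. A point moved by $\psi_1$ lies, together with its image, in one strip
$$B_1\cap\{10j+1<x/\epsilon<10j+9\}.$$
On this strip, the $x$-coordinate of $H_\epsilon V_1(x,y,w)$ is
$$x-\epsilon(y+x/\epsilon-10j-5)=\epsilon(10j+5-y),$$
which $\psi_1$ does not change. Therefore $\theta_1=(H_\epsilon V_1)\psi_1(H_\epsilon V_1)^{-1}$ fixes both $x$ and $w$, so it is vertical. The same argument applies to $\psi_2$ with $V_2=\exp\{\chi\,\sigma(x/\epsilon-5)\partial_y\}$. ∎

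The lower bound in the next lemma uses a commutator with a displacing map, a device familiar from Eliashberg and Polterovich (1993).

**Lemma 3.** *Let $k\ge2$. Suppose that $f$ does not depend on $y$ in $B_{20}$, and that the origin is not blind. Then $d$ is universal on $f\circ\mathcal G(B_{20})$.*

*Proof.* Vertical warps fix $f$, so they belong to $K$.

*Step 1: one detectable flow.* Choose $\xi\in C_c^\infty(B_{1/8})$ with $|\xi|\le1$ and $\xi=y$ near the origin. Choose a vertical warp $\kappa$, supported in $B_1$, that adds $1/2$ to $y$ on $B_{1/8}$. Put
$$X=\xi\partial_x,\qquad Y=X-\kappa_*X,\qquad \rho(t)=\ell(\exp tY).$$
Near the origin, $\exp Y$ is the shear $(x+y,y,w)$.

Suppose that $\rho\equiv0$, so that $\exp Y\in K$. Let $\theta\in\mathcal G(O)$ move points parallel to $\partial_x+\partial_y$, where $O$ is a sufficiently small neighbourhood of the origin. Then $\exp(-Y)\,\theta\exp Y$ is vertical, so $\theta\in K$. If $\rho\equiv0$ for all $k-1$ choices of $x$, then Lemma 1(ii), with the basis
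$$\partial_{u_1}+\partial_y,\ \dots,\ \partial_{u_{k-1}}+\partial_y,\ \partial_y,$$
shows that the origin is blind.

We may therefore fix $x$ with $\rho\not\equiv0$. The function $\rho$ is continuous, and its zero set is a proper closed subgroup of $\mathbb R$. Hence there is $t_0\in(0,1]$ with
$$\rho(t)>0\qquad(0<|t|\le t_0). \tag{A.3}$$

*Step 2: many disjoint copies.* Take disjoint intervals $(y_j-r_j,y_j+r_j)\subset(-1,1)$. Choose smooth functions $h_j$ with $h_j(y)=y_j+r_jy$ on $[-1,1]$, $h_j(y)=y$ for $|y|\ge3$, and $r_j\le h_j'\le3$. Fix a cutoff $\chi_0$ with values in $[0,1]$, equal to one when all its arguments lie in $[-1,1]$ and supported where they all lie in $(-2,2)$. Define the vertical warps
$$A_j(x,y,w)=\big(x,\ y+\chi_0(x,w)\{h_j(y)-y\},\ w\big),\qquad \kappa_j=A_j\kappa A_j^{-1}.$$
The sets $A_j(B_1)$ are disjoint subsets of $B_1$. Both $\kappa_j$ and
$$X_j=(A_j)_*X=\xi\big(x,(y-y_j)/r_j,w\big)\partial_x$$
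are supported in $A_j(B_1)$.

For a finitely supported sequence $a$, put $\phi_a=\exp(\sum_ja_jX_j)$. Maps with disjoint supports commute. Hence $\phi_a\phi_b=\phi_{a+b}$ and
$$\exp(a_jY)=A_j^{-1}\phi_a\,\kappa_j\,\phi_{-a}\,\kappa_j^{-1}A_j. \tag{A.4}$$

*Step 3: the embedding.* By (A.1) and (A.4), $\rho(a_j)\le2\ell(\phi_a)$ for every $j$. The coefficient of $\partial_x$ in $\sum_ja_jX_j$ is bounded by $\|a\|_\infty$, so Lemma 2 applies to $\phi_a$ when $0<\|a\|_\infty\le1$. Since $\rho$ is even, we obtain
$$\tfrac12\rho(\epsilon)\le d(f\circ\phi_a,f\circ\phi_b)\le4\ell(H_\epsilon),\qquad \epsilon=\|a-b\|_\infty\le1.$$
By (A.3), the map $a\mapsto f\circ\phi_a$ and its inverse are uniformly continuous for $\|a\|_\infty\le t_0/2$. Take infinitely many intervals and pass to completions. This gives a uniform embedding of a ball of $c_0$ in the completion of the orbit.

Every separable metric space is uniformly homeomorphic to a bounded one, by truncating its metric. It then has a bi-Lipschitz embedding in $c_0$ (Aharoni, 1974), and after rescaling the image lies in this ball. ∎

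The next lemma is a contraction argument in the style of Mautner (1957).

**Lemma 4.** *Let $x$ be one of the coordinates $u_i$. If all points of $B_{20}$ with $x\ne0$ are blind, then so is the origin.*

*Proof.* By Lemma 1(i), $\mathcal G(B_{20}\setminus\{x=0\})\subset K$. Let $0<\delta<1/2$. Choose a smooth function $h$ that equals the identity near $0$ and outside $(-3,3)$, maps $[-1,1]$ into $(-\delta,\delta)$, and satisfies $\delta/2\le h'\le3$. Write $w$ for all coordinates other than $x$, take $\chi_0$ as above, and put
$$P_\delta(x,w)=\big(x+\chi_0(w)\{h(x)-x\},\ w\big),\qquad R_\delta=\exp(\delta\chi\partial_x).$$
The linear isotopy from the identity to $P_\delta$ is supported away from $\{x=0\}$, so $P_\delta\in K$. Moreover, $R_\delta P_\delta(B_1)\subset\{0<x<2\delta\}$. Thus every $\phi\in\mathcal G(B_1)$ can be written as
$$\phi=P_\delta^{-1}R_\delta^{-1}\theta R_\delta P_\delta,\qquad \theta\in\mathcal G(R_\delta P_\delta(B_1))\subset K. \tag{A.5}$$
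It follows that $\ell(\phi)\le2\ell(R_\delta)$, which tends to zero with $\delta$. ∎

**Lemma 5.** *Let $k>m$. Suppose that $d$ is $\mathcal G(W)$-invariant and is not universal on any $\mathcal G(W)$-orbit. Then $d(f,f\circ\phi)=0$ for all $f\in\mathcal F$ and $\phi\in\mathcal G(W)$.*

*Proof.* Fix $\phi$, and choose a cube $W'$ with compact closure in $W$ such that $\phi\in\mathcal G(W')$. By continuity of $d$, it suffices to treat a $C^\infty$-dense set of fields.

By polynomial approximation and a cutoff, we may assume that $f$ is polynomial on $W'$. Using the same cutoff, add $\eta u_i^n$ to $f_i$ for $i=1,\dots,m$. Here $n$ exceeds the degree of $f$, and $\eta>0$ is arbitrarily small. On $W'$, the polynomial
$$J=\det(\partial f_i/\partial u_j)_{i,j\le m}$$
now has leading term $(\eta n)^m\prod_{i\le m}u_i^{n-1}$. Therefore $J(\cdot,z)$ is a nonzero polynomial for every $z$. In particular, its order of vanishing in $u$ is finite at every point.

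Let $Z$ be the set of points of $W'$ that are not blind. Suppose that $Z$ is nonempty, and choose $p\in Z$ at which this order $r$ is smallest.

If $r=0$, then $(f_1,\dots,f_m,u_{m+1},\dots,u_k,z)$ is a coordinate system near $p$. Since $k>m$, the field does not depend on $u_k$ in these coordinates. Lemma 3 then gives a universal orbit, contrary to assumption.

If $r\ge1$, then some $u$-derivative $\tilde J$ of $J$ of order $r-1$ has $\nabla_u\tilde J(p)\ne0$. Minimality of $r$ implies that $\tilde J=0$ on $Z$. Replace one of the coordinates $u_i$ near $p$ by $x=\tilde J$. All nearby points with $x\ne0$ are blind, so $p$ is blind by Lemma 4. This is again a contradiction.

Hence $Z$ is empty, and Lemma 1(i) gives $\phi\in K$. ∎

*Proof of Theorem 3.1.* Suppose that $d$ is universal on no orbit. Cover $\Omega$ by product coordinate cubes $W$. For each $f$, Lemma 5 shows that the group $\{\phi\in\mathcal G:d(f,f\circ\phi)=0\}$ contains every $\mathcal G(W)$. By Lemma 1(i), it equals $\mathcal G$. ∎

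*Proof of Corollary 1.* Hilbertian distances are non-universal, so Theorem 3.1 gives necessity in (a). Applying it to the fields $(f_1,0,\dots,0)$ gives necessity in (b).

For $k\le m$, we follow Kurtek et al. (2010) and Xie et al. (2014). Let $Df$ be the derivative along $M$, and put
$$J_f=\det(Df^{\mathsf T}Df)^{1/2},\qquad Q(f)=J_f^{1/2}\,(1,f)\in L^2(\Omega,\mathbb R^{m+1}).$$
The map $Q$ is continuous. Since $J_{f\circ\phi}=(J_f\circ\phi)|\det D\phi|$, the resulting distance is invariant. If $Q(f)=Q(g)$, then $f=g$ wherever $J_f>0$. So this distance detects a warp that slightly moves a point at which $J_f>0$.

For $k=1$, the manifold $M$ is a circle. Formula (4.1), with $N$ in place of $\mathcal S$ and summed over the components, defines an invariant Hilbertian metric, by the verification in Appendix D. ∎

*Proof of Corollary 2.* In (a), the feature map of $\mathcal K$ defines an invariant Hilbertian distance. By Corollary 1, the feature map is constant on orbits.

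In (b), separability of $\mathcal F$ and continuity in total variation give a common dominating measure. The Hellinger distance between $P_f$ and $P_g$ is then a continuous Hilbertian pseudometric. It is unchanged by the bijections of the sample space, so it is invariant, and Corollary 1 applies. ∎

## Appendix B. Proof of Theorem 3.2

We use the following form of the metric cotype inequality of Mendel and Naor (2008).

**Lemma 6.** *Let $\nu$ be a positive integer, let $n=\nu^2$, and let $F$ map $\mathbb Z_{2\nu}^n$ to a Hilbert space. Let $\omega$ be uniform on $\mathbb Z_{2\nu}^n$. Independently, let $\zeta$ have independent entries equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then*
$$\frac1n\sum_{j=1}^nE\|F(\omega+\nu e_j)-F(\omega)\|^2\le4E\|F(\omega+\zeta)-F(\omega)\|^2.$$

*Proof.* By Parseval's identity, it suffices to take $F(\omega)=e^{i\pi\langle l,\omega\rangle/\nu}$. If $l$ has $p$ odd entries, the left side is $4p/n$. For odd $l_j$ we have $\sin^2\{\pi l_j/(2\nu)\}\ge\nu^{-2}$. The right side is therefore
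$$8\Big\{1-\prod_j\cos^2\frac{\pi l_j}{2\nu}\Big\}\ge8(1-e^{-p/n})\ge\frac{4p}{n}.\qquad∎$$

*Proof of Theorem 3.2.* We assume $11\beta<\alpha$ and show that $d$ is phase-blind. Define $\ell$, $K$ and blind points as in Appendix A. By (3.2) and the triangle inequality,
$$\ell(\phi^{-1})\le CL(\phi)^\beta\ell(\phi),\qquad \ell(\phi_1\cdots\phi_r)\le C\sum_{i=1}^rL(\phi_{i+1}\cdots\phi_r)^\beta\,\ell(\phi_i). \tag{B.1}$$
Call $\phi_{i+1}\cdots\phi_r$ the *tail* of the factor $\phi_i$. By (B.1), $K$ is still a group. It suffices to show that Lemma 4 remains true and that the hypotheses of Lemma 3 are contradictory. The proofs of Lemma 5 and Theorem 3.1 then give phase-blindness.

In (A.5), all factors lie in $K$ except possibly $R_\delta^{-1}$ and $R_\delta$. Their tails are $R_\delta P_\delta\phi$ and $P_\delta$. Both have $L=O(1/\delta)$ for fixed $\phi$. Thus $\ell(\phi)=O(\delta^{\alpha-\beta})\to0$, which proves Lemma 4.

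Now assume the hypotheses of Lemma 3. Step 1 used only continuity and the fact that $K$ is a group, so (A.3) holds. In Step 2, take $n=\nu^2$ intervals with $r_j=1/n$, where $\nu$ is a multiple of 4. Constants below do not depend on $\nu$.

If $h$ is supported in $B_{20}$ and $\partial_{u_i}h=O(1)$, then Gronwall's inequality for the variational equation gives $L(\exp(h\partial_{u_i}))=O(1+\|\nabla h\|_\infty)$. Together with the formula for $A_j$, this yields
$$L(A_j)=O(\nu^2),\qquad L(\phi_c)=O(1+\nu^2\|c\|_\infty)\quad\text{for }\|c\|_\infty\le1.$$
Let $a,b\in[0,t_0]^n$ and $c=a-b$.

*Upper bound.* Suppose that $\|c\|_\infty\le\epsilon=1/\nu$, and apply (A.2) to $\phi_c$. The maps $\phi_c,\psi_1,V_1,V_2$ have $L=O(\nu)$, and hence $L(\psi_2)=O(\nu^2)$. All factors lie in $K$ except possibly the four copies of $H_{\pm\epsilon}$. Their tails are
$$H_\epsilon V_1\phi_c,\qquad V_1\psi_2,\qquad H_\epsilon V_2\psi_2,\qquad V_2,$$
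each with $L=O(\nu^3)$. So $\ell(\phi_c)=O(\nu^{3\beta-\alpha})$. Applying (3.2) with $\phi_b$ gives
$$d(f\circ\phi_a,f\circ\phi_b)=O(\nu^{5\beta-\alpha})\qquad\text{if }\|a-b\|_\infty\le1/\nu. \tag{B.2}$$

*Lower bound.* For arbitrary $a,b\in[0,t_0]^n$, apply (A.4) to $c$. The tails of $\phi_c$ and $\phi_{-c}$ are $\phi_{-c}A_j\exp(c_jY)$ and $A_j\kappa^{-1}$, both with $L=O(\nu^4)$. Applying (3.2) with $\phi_{-b}$ and $\phi_{-a}$ gives $\ell(\phi_{\pm c})\le O(\nu^{2\beta})\,d(f\circ\phi_a,f\circ\phi_b)$. Hence, for every $j$,
$$\rho(a_j-b_j)\le O(\nu^{6\beta})\,d(f\circ\phi_a,f\circ\phi_b). \tag{B.3}$$

*Conclusion.* For $\omega\in\mathbb Z_{2\nu}^n$, put $a(\omega)_j=t_0|\omega_j|/\nu$, where $|\omega_j|\in\{0,\dots,\nu\}$ is the cyclic distance to zero. Apply Lemma 6 to $F(\omega)=Q(f\circ\phi_{a(\omega)})$.

By (B.2), the right side is $O(\nu^{10\beta-2\alpha})$. Adding $\nu$ to $\omega_j$ changes $a(\omega)_j$ by $t_0(1-2|\omega_j|/\nu)$. This has absolute value in $[t_0/2,t_0]$ with probability at least $1/2$. By (A.3) and (B.3), the left side is at least a positive constant times $\nu^{-12\beta}$. Letting $\nu\to\infty$ gives $11\beta\ge\alpha$, a contradiction. ∎

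## Appendix C. Proof of Theorem 3.3

For a distance $d$, let $\mathfrak g$ be the set of smooth vector fields on $\mathcal S\times\mathcal T$ whose flows preserve $d$.

**Lemma 7.** *The set $\mathfrak g$ is a $C^\infty$-closed vector space. It is stable under pushforward by diffeomorphisms that preserve $d$. Every smooth isotopy from the identity whose velocity fields lie in $\mathfrak g$ preserves $d$.*

*Proof.* Since $d$ is continuous, the diffeomorphisms that preserve it form a $C^\infty$-closed group. Flows depend continuously on their vector fields in this topology, so $\mathfrak g$ is closed. Scalar multiples rescale time, and pushforwards conjugate flows. Closure under sums follows from the Lie–Trotter formula
$$\exp t(X+Y)=\lim_{n\to\infty}\{\exp(tX/n)\exp(tY/n)\}^n,$$
which holds in $C^\infty$ on a compact manifold. Finally, an isotopy is the $C^\infty$ limit of the products of flows obtained by freezing its velocity on short time intervals. ∎

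*Proof of Theorem 3.3.* Invariance under $\mathcal G_{\mathcal T}$ gives $a\partial_t\in\mathfrak g$ for every smooth function $a$. Invariance under $\Phi$ then gives $a\,\Phi_*\partial_t\in\mathfrak g$ for every $a$. Subtracting the time component, we obtain $av\in\mathfrak g$ for every $a$.

Fix $(s_0,t_1)\in U_\Phi\times\mathcal T$, and choose $t_2$ with $v(s_0,t_2)\ne0$. Take orientation-preserving diffeomorphisms $\gamma_n$ of $\mathcal T$ with
$$\gamma_n(t)=t_2+(t-t_1)/n\qquad\text{for }|t-t_1|\le1/4.$$
Pulling back by the time warp $(s,t)\mapsto(s,\gamma_n(t))$ shows that $a(s,t)\,v(s,\gamma_n(t))\in\mathfrak g$ for every $a$. If $a$ is supported in $\{|t-t_1|<1/4\}$, then letting $n\to\infty$ gives
$$a(s,t)\,v(s,t_2)\in\mathfrak g.$$

Choose coordinates $(u_1,z)$ near $s_0$ in which $v(\cdot,t_2)=\partial_{u_1}$, and put $u_2=t$. On a small cube $W$ around $(s_0,t_1)$, the space $\mathfrak g$ contains all compactly supported fields $a_1\partial_{u_1}+a_2\partial_{u_2}$. By Lemma 7, $d$ is invariant under the local group of Appendix A for this chart, with $k=2$.

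Since $m=1$ and $d$ is non-universal, Lemma 5 applies. In particular, $d(f,f\circ\Gamma)=0$ for all $f$ and all $\Gamma\in\mathcal G_{\mathcal T}(W)$.

These cubes cover $U_\Phi\times\mathcal T$. By Lemma 1(i) for time warps, the same conclusion holds for all $\Gamma\in\mathcal G_{\mathcal T}(U_\Phi\times\mathcal T)$. This group contains the warps in the theorem, through the isotopy $(s,t+\tau b(s,t))$, $0\le\tau\le1$. ∎

## Appendix D. Proof of Theorem 4.1

*Proof of (a).* The pseudometric $d_*$ is continuous and Hilbertian by its definition. If $d_*(f,g)=0$, then $\partial_tf=\partial_tg$ and the annual maxima agree at every location, so $f=g$. Invariance under $\mathcal G_*$ follows by changing variables first in $t$ and then in $s$.

Now let $d$ be a non-universal metric invariant under $\mathcal G_*$ and under a diffeomorphism $\Phi$. We show that $\Phi\in\mathcal G_*$.

Because $d$ is a metric, Theorem 3.3 forces $U_\Phi=\emptyset$. Thus $\Phi$ and its inverse preserve the direction $\partial_t$, and $\Phi(s,t)=(\phi(s),\gamma_s(t))$ for a diffeomorphism $\phi$ of $\mathcal S$. Write the image of area under $\phi$ as $r^{-1}$ times area. If $r$ is constant, then $r=1$ and we are done. Suppose that $r$ is not constant.

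Regard vector fields on $\mathcal S$ as time-independent fields on $\mathcal S\times\mathcal T$. Then $\mathfrak g$ contains all divergence-free ones. Pushing them forward by $\Phi$ and subtracting the time component shows that $\mathfrak g$ also contains all those that preserve $r^{-1}$ times area.

Near a point where $dr\ne0$, choose area-preserving coordinates $(x,y)$, centred at that point, with $r=r_0+x$. Let $O$ be a small centred square. For $b\in C_c^\infty(O)$, the field
$$X_b=r\,(b_y\partial_x-b_x\partial_y)$$
preserves $r^{-1}dx\,dy$. Hence $X_b\in\mathfrak g$, and its ordinary divergence is $b_y$.

The Hamiltonian flow of a suitable radial function is area-preserving and restricts to a quarter turn of $O$. Pushing forward by it gives, for every $a\in C_c^\infty(O)$, a field $X_a'\in\mathfrak g$ with divergence $a_x$. The field $a\partial_x+b\partial_y-X_a'-X_b$ is divergence-free. Therefore $\mathfrak g$ contains every spatial vector field supported in $O$.

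Restrict $d$ to time-independent scalar fields. By Lemma 7, this is a non-universal metric on $C^\infty(\mathcal S)$ that is invariant under $\mathcal G(O)$, with $k=2$ and $m=1$. By Lemma 5 it vanishes on some pairs of distinct fields, a contradiction. ∎

*Proof of (b).* The maps $s\mapsto q_f(s,\cdot)$ and $s\mapsto q_g(s,\cdot)$ are continuous into $L^2(\mathcal T)$, and time warps act on this space by isometries. Hence
$$\Lambda(s,s')=D_A\big(f(s,\cdot),g(s',\cdot)\big)^2+c(s,s')$$
is continuous, and the minimum over the weakly compact set $\Pi$ is attained.

For any $\Phi\in\mathcal G_*^+$, the objective on the left of (4.2) is at least $\int\Lambda(s,\phi(s))\,ds$. The law of $(s,\phi(s))$ belongs to $\Pi$. This proves that the left side is at least the right side.

For the converse, we use the approximation theorem of Brenier and Gangbo (2003). It states that every probability measure on $[0,1]^2\times[0,1]^2$ with Lebesgue marginals is a weak limit of laws of $(s,\phi_n(s))$, with $s$ uniform. Here the $\phi_n$ are smooth area-preserving diffeomorphisms equal to the identity near the boundary.

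The cylindrical equal-area map $[0,1]^2\to\mathcal S$ is continuous and is a diffeomorphism from the open square onto a set of full area. It therefore transfers this statement to the sphere. Given $\eta>0$, we obtain an area- and orientation-preserving diffeomorphism $\phi$ of $\mathcal S$ with
$$\int\Lambda(s,\phi(s))\,ds\le\min_{\pi\in\Pi}\int\Lambda\,d\pi+\eta.$$

It remains to choose the time warps smoothly. By continuity and compactness, there are an open cover $O_1,\dots,O_r$ of $\mathcal S$ and orientation-preserving diffeomorphisms $\gamma_1,\dots,\gamma_r$ of $\mathcal T$ such that
$$\|q_{f(s,\cdot)}-q_{g(\phi(s),\cdot)\circ\gamma_i}\|_2^2\le D_A\big(f(s,\cdot),g(\phi(s),\cdot)\big)^2+\eta\qquad(s\in O_i).$$
By inner regularity of area, there are smooth functions $\chi_i:\mathcal S\to[0,1]$, with disjoint supports contained in the sets $O_i$, such that some $\chi_i$ equals one at each point outside a set of area at most $\eta$. Lift each $\gamma_i$ to $\mathbb R$, and put
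$$\gamma_s(t)=t+\sum_i\chi_i(s)\{\gamma_i(t)-t\}\pmod 1.$$
Then $\partial_t\gamma_s>0$, so $\Phi(s,t)=(\phi(s),\gamma_s(t))$ belongs to $\mathcal G_*^+$.

On the exceptional set, the squared SRVF distance at each location is at most
$$C_0=\Big(\sup_s\|q_f(s,\cdot)\|_2+\sup_s\|q_g(s,\cdot)\|_2\Big)^2,$$
because time warps are isometries. The objective at $\Phi$ therefore exceeds the right side of (4.2) by at most $(2+C_0)\eta$. Letting $\eta\to0$ completes the proof. ∎
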